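\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\sH{{\mathcal H}}
\def\sO{{\mathcal O}}
\def\sP{{\mathcal P}}
\def\sQ{{\mathcal Q}}
\def\sT{{\mathcal T}}
\def\sU{{\mathcal U}}
\def\sV{{\mathcal V}}
\def\sW{{\mathcal W}}
\def\cc{{\mathfrak c}}
\def\zero{{\mathbf 0}}
\def\cat{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{discussion}[thm]{Discussion}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{shan}[thm]{Standing Hypotheses and Notation}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Expansions with Prescribed Covering Properties:\\
A Para-Lindel\"of Dowker Space in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
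\maketitle

\begin{abstract}
Navy showed in 1981 that a normal para-Lindel\"of space need not be
paracompact. Her examples are countably paracompact, and they left
these questions, recorded by Watson in {\it Open Problems in Topology}
(1990): (1)~Is every regular para-Lindel\"of space countably
paracompact? (2)~Is there a para-Lindel\"of Dowker space? We settle
both in ZFC by adapting the ${\mathcal{KID}}$ expansion, a method
which Comfort and Hu developed for problems of resolvability. One
construction yields two zero-dimensional Hausdorff spaces of
cardinality $2^\omega$, each para-Lindel\"of and collectionwise
normal, which are respectively: (D)~screenable, but not countably
metacompact; (P)~perfectly normal, but not paracompact. The first of
these also gives a ZFC answer to the question whether every
collectionwise normal, screenable space is paracompact.

{\sl MSC Primary 54D20, 54A10; Secondary 54D15, 54G20, 03E05}
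\end{abstract}

\section{Introduction, Definitions and Notation}

Our concern is with how much of paracompactness survives when
``locally finite'' is weakened to ``locally countable''. We work
throughout in ZFC. Regular spaces and normal spaces are understood to
be Hausdorff. The auxiliary topologies which occur during the
construction need not be Hausdorff, but the final one is.

\begin{notation}
{\rm
We write $\cc:=2^\omega$, $\lambda:=2^\cc$ and
$\Lambda:=\lambda\setminus\omega_1$. Thus $\cf\lambda>\cc\geq\omega_1$
and $\lambda^{\omega_1}=\lambda$. A {\it club} is a closed unbounded
subset of $\omega_1$.

For a set $A$, the symbols $[A]^{\leq\omega}$, ${}^lA$ and
${}^{<\omega}A$ denote the sets of countable subsets of $A$, of
sequences from $A$ of length $l$, and of finite sequences from $A$.
Concatenation is written $s\cat t$. The set $A$ with the discrete
topology is $D(A)$, and $\zero$ is the constant sequence in
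$D(\cc)^\omega$ with value $0$.

A family of sets {\it refines} $\sO$ if each of its members lies in a
member of $\sO$. A {\it refinement} of a cover is a cover which
refines it.
}
\end{notation}

\begin{definition}
{\rm
A space $X$ is
\begin{itemize}
\item[(i)] {\it para-Lindel\"of} if each open cover has a locally
countable open refinement;
\item[(ii)] {\it screenable} if each open cover has an open refinement
which is a countable union of pairwise disjoint families;
\item[(iii)] {\it countably paracompact} [resp., {\it countably
metacompact}] if each countable open cover has a locally finite
[resp., point-finite] open refinement;
\item[(iv)] {\it collectionwise normal} if it is Hausdorff and the
members of each discrete family of closed sets have pairwise disjoint
neighborhoods; and
\item[(v)] a {\it Dowker space} if it is normal and not countably
paracompact.
\end{itemize}
}
\end{definition}

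\begin{discussion}\label{history}
{\rm
Para-Lindel\"of spaces were studied systematically by Fleissner and
Reed~\cite{FR}, and Navy~\cite{navy} constructed normal ones which are
not paracompact. Her spaces are countably paracompact and not
collectionwise normal. Watson's list~\cite{watson} accordingly asks
whether every regular para-Lindel\"of space is countably paracompact,
whether there is a para-Lindel\"of Dowker space, and (following
\cite{FR}) whether every collectionwise normal para-Lindel\"of space
is paracompact.

The closest results known to us are these. Rudin~\cite{rudin}
constructed a screenable Dowker space under $\diamondsuit^{++}$, and
Balogh~\cite{bal98} constructed one in ZFC. Nyikos~\cite{nyikW} notes
that the question whether every {\it collectionwise} normal screenable
space is paracompact, posed in the first volume of {\it Topology
Proceedings}, still lacked a ZFC answer. Balogh~\cite{bal01} found in
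ZFC a hereditarily collectionwise normal Dowker space which is
hereditarily meta-Lindel\"of (open covers have {\it point}-countable
open refinements), and he asked for a collectionwise normal Dowker
space which is para-Lindel\"of. Nyikos~\cite{nyikA} gave a regular,
screenable, para-Lindel\"of space which is not normal, but that space
is countably paracompact. New ZFC Dowker spaces, directed at questions
of cardinality, have lately been found by Kojman~\cite{kojman} and by
Carvalho and Rodrigues~\cite{CR}. We know of no earlier example, under
any set-theoretic hypothesis, of a regular para-Lindel\"of space which
is not countably paracompact.

Theorem~\ref{main} answers all the questions just quoted.
}
\end{discussion}

We need partitions which are independent countably many at a time. The
following lemma is due to Engelking and Kar{\l}owicz~\cite{EK}; we
include the short proof.

\begin{lemma}\label{indep}
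There are functions $g_\eta:\cc\rightarrow{}^{<\omega}\cc$
$(\eta\in\Lambda)$ such that for every countable $A\subseteq\Lambda$
and every $p:A\rightarrow{}^{<\omega}\cc$, some $r<\cc$ satisfies
$g_\eta(r)=p(\eta)$ for all $\eta\in A$.
\end{lemma}

Proof. Only cardinalities matter, so we may index the functions by
$\sP(\cc)$ and take as their domain the set of pairs $(S,\varphi)$,
where $S\in[\cc]^{\leq\omega}$ and $\varphi$ maps a countable subset
of $\sP(S)$ into ${}^{<\omega}\cc$. There are $\cc$-many such pairs.
For $Y\subseteq\cc$ let $g_Y(S,\varphi)$ be $\varphi(Y\cap S)$ if that
is defined, and $\emptyset$ otherwise. Given $A$ and $p$, choose $S$
so that the sets $Y\cap S$ $(Y\in A)$ are distinct, and put
$\varphi(Y\cap S):=p(Y)$.~$\square$

\section{The Expansion: Passage from $\sT$ to $\sU$}

\begin{discussion}
{\rm
The ${\mathcal{KID}}$ expansion of Comfort and Hu~\cite{CH}, which
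goes back to Hu's thesis and has a relative in \cite{JSS}, works as
follows. A space is partitioned into a family ${\mathcal D}$ of dense
sets, and an independent family ${\mathcal I}$ of partitions is lifted
to the space along ${\mathcal D}$. One runs through a list of all
subsets of the space, admitting to a family ${\mathcal K}$ those which
can safely be made small. The lifted partitions are altered on the
members of ${\mathcal K}$ and then declared open. The alterations make
the members of ${\mathcal K}$ closed and discrete, while independence
keeps the prescribed sets dense.

We follow that plan, with ${\mathcal D}=\{B\times\{r\}:r<\cc\}$ (see
\ref{shan}), with ${\mathcal I}$ given by Lemma~\ref{indep}, and with
${\mathcal K}=\{K_\eta:\eta\in\Lambda\}$ (see \ref{expansion}). Our
alterations make the sets $K_\eta$ only countable unions of closed
discrete sets. This is necessary, since every point will have a
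neighborhood in ${\mathcal K}$. What independence must now guarantee
is that ${\mathcal K}$ generates a proper $\sigma$-ideal.

Three further ideas are borrowed. Obtaining local countability from
interlaced increasing sequences of countable ordinals is Navy's
idea~\cite{navy}. Enlarging a simple topology in $2^\cc$ steps until it
is normal is the strategy of Balogh~\cite{bal98}, \cite{bal01}. And
normality is verified in the manner of de~Caux~\cite{decaux}: of two
disjoint closed sets, one lies in a small clopen set.
}
\end{discussion}

We construct two spaces at once. They differ only in item (1) below.

\begin{shan}\label{shan}~~

{\rm
(1) Fix $\chi:\omega_1\rightarrow\omega$ with every fiber uncountable,
and call $\chi(\alpha)$ the {\it color} of $\alpha$. Let $n<\omega$.
In {\it Case} D, a countable set $S\subseteq\omega_1$ is
$n$-{\it admissible} if its elements have distinct colors, all
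$\geq n$. In {\it Case} P, every countable $S\subseteq\omega_1$ is
$n$-admissible.

(2) $B$ is the set of all nondecreasing functions $b$ from a countable
subset of $\omega_1$ onto a nonzero ordinal $\nu(b)$ such that
$b^{-1}(0)$ is $0$-admissible. Necessarily $\nu(b)<\omega_1$ and
$b(\min\dom b)=0$.

(3) $X:=B\times\cc$, so $|X|=\cc$. For $x=(b,r)$ we write $b_x:=b$,
$\nu(x):=\nu(b)$, and $g_\eta(x):=g_\eta(r)$ with $g_\eta$ as in
Lemma~\ref{indep}. We fix a one-to-one map $x\mapsto\hat x$ from $X$
into $\cc\setminus\{0\}$.

(4) $X_n:=\{x\in X:b_x^{-1}(0)$ is $n$-admissible$\}$. Thus
$X=X_0\supseteq X_1\supseteq\cdots$.

(5) Let $*$ be a symbol which is not an ordinal. For $\alpha<\omega_1$
define $h_\alpha:X\rightarrow D(\omega_1\cup\{*\})$ by
$h_\alpha(x):=b_x(\alpha)$ if $\alpha\in\dom b_x$, and
$h_\alpha(x):=*$ otherwise. For $\alpha,\theta<\omega_1$ put
\[
U_\alpha:=\{x:h_\alpha(x)\neq*\},\qquad
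V(\alpha,\theta):=\{x:h_\alpha(x)=\theta\}.
\]
The smallest topology on $X$ making each $h_\alpha$ continuous is
denoted $\sT$.
}
\end{shan}

By recursion on $\eta\in\Lambda$ we will define a set
$F_\eta\subseteq X$ and a function
$h_\eta:X\rightarrow D(\cc)^\omega$, and we will write
\[
U_\eta:=\{x:h_\eta(x)\neq\zero\}.
\]
For $\omega_1\leq\eta\leq\lambda$, the smallest topology making all
$h_\xi$ $(\xi<\eta)$ continuous is denoted $\sT_\eta$. The next three
definitions prepare for the recursion. When only indices below $\eta$
occur in them, they refer only to objects constructed before stage
$\eta$. Hence they can be used at that stage, and their meaning does
not change afterward.

\begin{definition}\label{test}
{\rm
A {\it test} is a pair $(f,E)$, with
$f:\omega_1\rightarrow[\lambda]^{\leq\omega}$ and $E$ a club. The set
$G(f,E)$ consists of those $x\in X$ such that
\begin{itemize}
\item[(G1)] $\nu(x)\in E$;
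\item[(G2)] for each $\theta<\nu(x)$ there is $\delta\in E$ such that
every $\alpha\in\dom b_x$ satisfies
$\alpha<\delta\Leftrightarrow b_x(\alpha)<\theta$; and
\item[(G3)] $x\notin U_\xi$ whenever $\alpha<\nu(x)$ and
$\xi\in f(\alpha)$.
\end{itemize}
}
\end{definition}

\begin{definition}\label{box}
{\rm
(a) A {\it box} is a function $\varepsilon$ with finite domain
contained in $\lambda$, such that
$\varepsilon(\xi)\in\omega_1\cup\{*\}$ when $\xi<\omega_1$, and
$\varepsilon(\xi)\in{}^{<\omega}\cc\setminus\{\emptyset\}$ when
$\xi\in\Lambda$.

(b) A point $x$ {\it satisfies $\varepsilon$ at}
$\xi\in\dom\varepsilon$ if $h_\xi(x)=\varepsilon(\xi)$ (when
$\xi<\omega_1$), or if $h_\xi(x)$ extends $\varepsilon(\xi)$ (when
$\xi\in\Lambda$). The set of points which satisfy $\varepsilon$ at
every $\xi\in\dom\varepsilon$ is denoted $[\varepsilon]$.

(c) $\varepsilon$ is {\it trivial at} $\xi$ if $\xi<\omega_1$ and
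$\varepsilon(\xi)=*$, or if $\xi\in\Lambda$ and all terms of
$\varepsilon(\xi)$ are $0$.

(d) $\varepsilon$ is {\it secure} if
$[\varepsilon|\xi]\cap F_\xi=\emptyset$ for each
$\xi\in\Lambda\cap\dom\varepsilon$ such that $\varepsilon(\xi)$ begins
with $0$. Here $\varepsilon|\xi$ is the restriction of $\varepsilon$
to indices below $\xi$.
}
\end{definition}

The sets $[\varepsilon]$ with $\dom\varepsilon\subseteq\eta$ form a
clopen base for $\sT_\eta$. A point outside $U_\xi$ satisfies
$\varepsilon$ at $\xi$ exactly when $\varepsilon$ is trivial at $\xi$.

\begin{definition}\label{fan}
{\rm
Let $j<\omega$, and let $\vec\theta=(\theta_0,\ldots,\theta_k)$ with
$k<\omega$ and $0=\theta_0<\cdots<\theta_k<\omega_1$.

(a) For finite sets $R,a_0,\ldots,a_k\subseteq\lambda$, a box
$\varepsilon$ has {\it type} $(j,\vec\theta;R,a_0,\ldots,a_k)$ if
\begin{itemize}
\item[(T1)] $\dom\varepsilon=R\cup a_0\cup\cdots\cup a_k$, and
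$\varepsilon$ is trivial at each $\xi\in R$;
\item[(T2)] for each $l\leq k$, on $a_l\cap\omega_1$ the box
$\varepsilon$ takes the value $\theta_l$ at least once, and takes no
value other than $\theta_l$ and $*$; and
\item[(T3)] $\{\alpha\in\omega_1\cap\dom\varepsilon:
\varepsilon(\alpha)=0\}$ is $j$-admissible.
\end{itemize}

(b) A $j$-{\it fan} with {\it levels} $\theta_0,\ldots,\theta_k$
consists of a finite set $R\subseteq\lambda$ (its {\it root}), finite
sets $a_\sigma\subseteq\lambda$ ($\sigma\in{}^{l+1}\omega_1$,
$l\leq k$), and secure boxes $\varepsilon_\sigma$
($\sigma\in{}^{k+1}\omega_1$), such that
\begin{itemize}
\item[(F1)] for $l\leq k$ and $\sigma\in{}^l\omega_1$, the sets
$a_{\sigma\cat\langle\rho\rangle}$ $(\rho<\omega_1)$ are pairwise
disjoint; and
\item[(F2)] each $\varepsilon_\sigma$ has type
$(j,\vec\theta;R,a_{\sigma|1},\ldots,a_{\sigma|(k+1)})$.
\end{itemize}
The {\it union} of the fan is $\bigcup_\sigma[\varepsilon_\sigma]$.
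The fan lies {\it below} $\eta$ if $R$ and all the $a_\sigma$ are
subsets of $\eta$.

(c) A set $W\subseteq X$ is {\it rich below} $\eta$ if for every
$j<\omega$ it contains the union of some $j$-fan below $\eta$. It is
{\it rich} if it is rich below $\lambda$.
}
\end{definition}

The set $X$ is rich below $\omega_1$. Indeed, given $j$, choose
distinct ordinals $\alpha_\rho$ $(\rho<\omega_1)$ of color $j$, and
take $k=0$, $R=\emptyset$, $a_{\langle\rho\rangle}=\{\alpha_\rho\}$
and $\varepsilon_{\langle\rho\rangle}=\{(\alpha_\rho,0)\}$.

\begin{definition}\label{expansion}
{\rm
There are $\lambda$-many triples $(M,f,E)$ with $M\subseteq X$ and
$(f,E)$ a test. List them as $(M_\eta,f_\eta,E_\eta)$
$(\eta\in\Lambda)$, each appearing $\lambda$-many times, and then
replace each $f_\eta(\alpha)$ by $f_\eta(\alpha)\cap\eta$. Since
$\cf\lambda>\omega_1$, every triple still appears cofinally often.

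At stage $\eta\in\Lambda$, put $F_\eta:=M_\eta$ if $M_\eta$ is
$\sT_\eta$-closed and $X\setminus M_\eta$ is rich below $\eta$, and
put $F_\eta:=\emptyset$ otherwise. Let
\[
K_\eta:=F_\eta\cup(X\setminus G(f_\eta,E_\eta)),
\]
and define
\[
h_\eta(x):=\begin{cases}
\zero&\text{if $g_\eta(x)=\emptyset$ and $x\notin K_\eta$,}\\
\langle\hat x\rangle\cat\zero&
\text{if $g_\eta(x)$ begins with $0$ and $x\in F_\eta$,}\\
g_\eta(x)\cat\langle\hat x\rangle\cat\zero&\text{otherwise.}
\end{cases}
\]
This completes the recursion. Our expansion of $\sT$ is
$\sU:=\sT_\lambda$.
}
\end{definition}

In either alternative, $F_\eta$ is $\sT_\eta$-closed and
$X\setminus F_\eta$ is rich below $\eta$. From now on topological
terms refer to $\sU$ unless another topology is named.

\begin{lemma}\label{basic}
Let $\eta\in\Lambda$ and $Q_\eta:=\{x:h_\eta(x)(0)\neq0\}$. Then

{\rm (a)} $x\notin U_\eta$ if and only if $g_\eta(x)=\emptyset$ and
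$x\notin K_\eta$;

{\rm (b)} $Q_\eta$ is clopen, and
$F_\eta\subseteq Q_\eta\subseteq U_\eta$;

{\rm (c)} each $h_\eta(x)$ is eventually $0$, and $h_\eta$ is
one-to-one on $U_\eta$; and

{\rm (d)} if $g_\eta(x)=s\neq\emptyset$, and either $s(0)\neq0$ or
$x\notin F_\eta$, then $h_\eta(x)$ extends $s$.
\end{lemma}

Proof. These are read off from the definition of $h_\eta$, using
$\hat x\neq0$. For (c), note that if $x\in U_\eta$ then $\hat x$ is
the last nonzero term of $h_\eta(x)$.~$\square$

\begin{lemma}\label{secure}
Let $\omega_1\leq\eta\leq\lambda$ and $x\in O\in\sT_\eta$. Then there
is a secure box $\varepsilon$ with $\dom\varepsilon\subseteq\eta$ and
$x\in[\varepsilon]\subseteq O$.
\end{lemma}

Proof. We use induction on $\eta$. Choose a box $\varepsilon$ with
$\dom\varepsilon\subseteq\eta$ and $x\in[\varepsilon]\subseteq O$. If
$\dom\varepsilon\subseteq\omega_1$, it is secure. Otherwise let
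$\xi:=\max\dom\varepsilon$. Put $O':=[\varepsilon|\xi]\setminus F_\xi$
if $\varepsilon(\xi)$ begins with $0$, and $O':=[\varepsilon|\xi]$ if
not. Then $O'\in\sT_\xi$, and $x\in O'$ by Lemma~\ref{basic}(b). Since
$\xi<\eta$, there is a secure box $\varepsilon'$ with
$\dom\varepsilon'\subseteq\xi$ and $x\in[\varepsilon']\subseteq O'$.
The box $\varepsilon'\cup\{(\xi,\varepsilon(\xi))\}$ has the required
properties.~$\square$

\begin{definition}
{\rm
A set $Y\subseteq X$ is {\it null} if $Y\cap G(f,E)=\emptyset$ for
some test $(f,E)$.
}
\end{definition}

\begin{lemma}\label{null}
{\rm (a)} Subsets and countable unions of null sets are null.

{\rm (b)} Each $U_\xi$ $(\xi<\lambda)$ is null, and each null set lies
in some $U_\eta$ with $\eta\in\Lambda$.

{\rm (c)} The sets $V(\alpha,0)$ $(\alpha<\omega_1)$ are clopen and
null, and they cover $X$.

{\rm (d)} $(X,\sU)$ is a zero-dimensional Hausdorff space.

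{\rm (e)} Each null set is a countable union of closed discrete
subsets of $X$.

{\rm (f)} If $Q$ is clopen and null and $\sO$ is an open cover of $X$,
then some partition of $Q$ into clopen sets refines $\sO$.
\end{lemma}

Proof. (a) Given tests $(f^m,E^m)$ $(m<\omega)$, put
$f(\alpha):=\bigcup_mf^m(\alpha)$ and $E:=\bigcap_mE^m$. Then
$G(f,E)\subseteq\bigcap_mG(f^m,E^m)$.

(b) If $\xi\in f(0)$ then $U_\xi$ misses $G(f,E)$, since always
$\nu(x)>0$. If $Y$ misses $G(f,E)$, choose $\eta$ with
$(f_\eta,E_\eta)=(f,E)$. Then $Y\subseteq K_\eta\subseteq U_\eta$.

(c) We have $V(\alpha,0)\subseteq U_\alpha$, and
$x\in V(\min\dom b_x,0)$.

(d) The topology $\sU$ has a clopen base. By (a)--(c) any two distinct
points lie in a common $U_\eta$ with $\eta\in\Lambda$, and then
$h_\eta$ separates them.

(e) Let $Y\subseteq U_\eta$ with $\eta\in\Lambda$, and for $m<\omega$
put
\[
Y_m:=\{y\in Y:h_\eta(y)(i)=0\text{ for all }i\geq m\}.
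\]
The fibers of the map $x\mapsto h_\eta(x)|m$ form a clopen partition
$\sQ_m$ of $X$. By Lemma~\ref{basic}(c) we have $Y=\bigcup_mY_m$, and
each cell of $\sQ_m$ contains at most one point of $Y_m$. So $Y_m$ is
closed and discrete.

(f) Use the notation of (e) with $Y=Q$. For $y\in Y_m$ choose a clopen
neighborhood $O_{m,y}$ of $y$ which lies in $Q$, in a cell of $\sQ_m$,
and in a member of $\sO$. The set $O_m:=\bigcup_{y\in Y_m}O_{m,y}$ is
clopen, since its trace on each cell of $\sQ_m$ is clopen. The
nonempty sets of the form $O_{m,y}\setminus\bigcup_{i<m}O_i$ make up
the desired partition.~$\square$

\section{The Expansion: Null Sets and Rich Sets}

Nothing proved so far prevents $X$ itself from being null. In this
section we exclude that possibility and identify the closed null sets.
The first lemma is an iterated form of the $\Delta$-system argument.

\begin{lemma}\label{extract}
Let $j<\omega$, and let $\sO$ be a family of open sets such that
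$X_j\cap\bigcup\sO$ is not null. Then there is a $j$-fan whose sets
$[\varepsilon_\sigma]$ refine $\sO$.
\end{lemma}

Proof. For each $\vec\theta=(\theta_0,\ldots,\theta_k)$ as in
Definition~\ref{fan} we define which sequences
$s=(R,a_0,\ldots,a_{l-1})$ of finite subsets of $\lambda$, with
$0\leq l\leq k+1$, are $\vec\theta$-{\it good}. The definition is by
downward recursion on $l$.
\begin{itemize}
\item If $l=k+1$, then $s$ is good if there is a secure box
$\varepsilon$ of type $(j,\vec\theta;s)$ such that $[\varepsilon]$
lies in a member of $\sO$.
\item If $l\leq k$, then $s$ is good if for every countable
$C\subseteq\lambda$ there is a finite $a\subseteq\lambda\setminus C$
such that $s\cat\langle a\rangle$ is good.
\end{itemize}
If $s$ is good and $l\leq k$, we can choose recursively
$\omega_1$-many pairwise disjoint sets $a$ with
$s\cat\langle a\rangle$ good. So if some one-term sequence $(R)$ is
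$\vec\theta$-good for some $\vec\theta$, then $k+1$ such steps produce
the required fan. Suppose, for a contradiction, that there are no such
$R$ and $\vec\theta$.

Whenever $l\leq k$ and $s$ is not $\vec\theta$-good, fix a countable
$C(\vec\theta,s)\subseteq\lambda$ such that $s\cat\langle a\rangle$ is
not $\vec\theta$-good for any finite $a$ disjoint from
$C(\vec\theta,s)$. Choose a continuous increasing chain
$\{P_\delta:\delta<\omega_1\}$ of countable subsets of $\lambda$ such
that $\delta\in P_{\delta+1}$, and such that $P_{\delta+1}$ contains
each set $C(\vec\theta,s)$ for which the terms of $\vec\theta$ are
elements of $P_\delta$ and the terms of $s$ are subsets of $P_\delta$.
Let $f(\alpha):=P_\alpha$, and let $E$ be the club of nonzero limit
ordinals $\delta$ with $P_\delta\cap\omega_1=\delta$.

By hypothesis there is $x\in G(f,E)\cap X_j\cap\bigcup\sO$. By
Lemma~\ref{secure} there is a secure box $\varepsilon$ such that
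$x\in[\varepsilon]$ and $[\varepsilon]$ lies in a member of $\sO$.
Adjoining the pair $(\min\dom b_x,0)$ to $\varepsilon$ preserves these
properties, so we assume that it belongs to $\varepsilon$. Let
$0=\theta_0<\cdots<\theta_k$ be the values other than $*$ which
$\varepsilon$ takes on $\omega_1$. All are less than $\nu(x)$.

Put $\delta_0:=\nu(x)$. Then $\delta_0\in E$ by (G1), and by (G3)
\begin{equation}\label{eqroot}
x\notin U_\xi\quad\text{for all }\xi\in P_{\delta_0}.
\end{equation}
In particular $\delta_0\cap\dom b_x=\emptyset$. Using (G2) for
$1\leq l\leq k$, we therefore have $\delta_0,\ldots,\delta_k\in E$
such that
\begin{equation}\label{eqsep}
\alpha<\delta_l\Leftrightarrow b_x(\alpha)<\theta_l
\qquad(\alpha\in\dom b_x,\ l\leq k).
\end{equation}
Since $b_x$ takes each value $\theta_l$, the $\delta_l$ increase
strictly. Let
\begin{gather*}
R:=\dom\varepsilon\cap P_{\delta_0},\qquad
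a_k:=\dom\varepsilon\setminus P_{\delta_k},\\
a_l:=\dom\varepsilon\cap(P_{\delta_{l+1}}\setminus P_{\delta_l})
\quad(l<k).
\end{gather*}
Then $\varepsilon$ has type $(j,\vec\theta;R,a_0,\ldots,a_k)$. Indeed
(T1) follows from (\ref{eqroot}); (T2) holds because by (\ref{eqsep})
each $\alpha<\omega_1$ with $\varepsilon(\alpha)=\theta_l$ lies in
$a_l$; and (T3) holds because $x\in X_j$. Thus $(R,a_0,\ldots,a_k)$ is
$\vec\theta$-good.

On the other hand $(R)$ is not good. Suppose that $l\leq k$ and that
$s=(R,a_0,\ldots,a_{l-1})$ is not good. The terms of $\vec\theta$
belong to $P_{\delta_0}$, the terms of $s$ are finite subsets of
$P_{\delta_l}$, and $\delta_l$ is a limit ordinal. Hence
$C(\vec\theta,s)\subseteq P_{\delta_l}$. Since $a_l$ misses
$P_{\delta_l}$, the sequence $s\cat\langle a_l\rangle$ is not good. By
induction $(R,a_0,\ldots,a_k)$ is not good, a
contradiction.~$\square$

The next lemma is the heart of the construction, and the only place
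where independence is used. We pass through countably many fans
simultaneously, one level at a time, and then find a single point
which satisfies all the boxes reached.

\begin{lemma}\label{amalg}
If $W$ is rich and $n<\omega$, then $W\cap X_n$ is not null. In
particular, no $X_n$ is null.
\end{lemma}

Proof. Given a test $(f,E)$, we must find a point of
$W\cap X_n\cap G(f,E)$. Put $W_\eta:=X\setminus F_\eta$ for
$\eta\in\Lambda$, and put $W_\lambda:=W$ and
$(f_\lambda,E_\lambda):=(f,E)$. For $\eta\in\Lambda\cup\{\lambda\}$
and $j<\omega$, fix a $j$-fan $\Phi(\eta,j)$ below $\eta$ whose union
is contained in $W_\eta$.

\underline{Step 1}. There are a countable $C\subseteq\lambda$ and a
nonzero limit ordinal $\nu<\omega_1$ such that each
$\eta\in J:=(C\cap\Lambda)\cup\{\lambda\}$ satisfies
\begin{itemize}
\item[(i)] $\nu\in E_\eta$, and $f_\eta(\alpha)\subseteq C$ for all
$\alpha<\nu$; and
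\item[(ii)] for every $j$, the root of $\Phi(\eta,j)$ is contained in
$C$ and its levels are less than $\nu$.
\end{itemize}
To see this, begin with $C_0:=\emptyset$ and $\nu_0:=0$. Given $C_m$
and $\nu_m$, choose a countable $C_{m+1}\supseteq C_m$ and a countable
$\nu_{m+1}>\nu_m$ such that, for each
$\eta\in(C_m\cap\Lambda)\cup\{\lambda\}$: the set $C_{m+1}$ contains
$f_\eta(\alpha)$ for $\alpha<\nu_m$ and the roots of all
$\Phi(\eta,j)$; and $\nu_{m+1}$ exceeds $\min(E_\eta\setminus\nu_m)$
and the levels of all $\Phi(\eta,j)$. Take $C:=\bigcup_mC_m$ and
$\nu:=\sup_m\nu_m$.

\underline{Step 2}. Let $E^*$ be the club $\bigcap_{\eta\in J}E_\eta$,
and write $J=\{\eta_i:i<\omega\}$, with repetitions allowed. For each
$i$ we will select a fan $\Phi_i=\Phi(\eta_i,j_i)$ and move along a
branch of its index tree, starting at the empty sequence. This is done
in rounds indexed by $\theta<\nu$. We maintain an increasing countable
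set $Z\subseteq\lambda$ of used indices; initially $Z=C$, and at limit
moments we take unions.

To open round $\theta$, choose $\delta_\theta\in E^*$ with
$Z\cap\omega_1\subseteq\delta_\theta$, choose a countable ordinal
$\gamma_\theta\geq\delta_\theta$ of color $n$, and add to $Z$ all
ordinals $\leq\gamma_\theta$. Then for $i=0,1,2,\ldots$ in turn, do
the following.
\begin{itemize}
\item If $\theta=0$, choose $j_i>n$ greater than the colors of the
finitely many countable ordinals in $\bigcup_{i'<i}a^{i'}_0$, and put
$\Phi_i:=\Phi(\eta_i,j_i)$.
\item If $\theta$ is a level of $\Phi_i$, say its level $\theta_l$,
then we have so far reached a node $\sigma\in{}^l\omega_1$ of
$\Phi_i$. Since $Z$ is countable, (F1) gives $\rho$ such that the set
$a_{\sigma\cat\langle\rho\rangle}$ of $\Phi_i$ misses $Z$. Move to the
node $\sigma\cat\langle\rho\rangle$, call that set $a^i_l$, and add
its elements to $Z$.
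\end{itemize}
There are only countably many moves, so $Z$ remains countable.

By (ii), at the end we have reached a terminal node of each $\Phi_i$.
Let $\varepsilon_i$ be its box, let $R_i\subseteq C$ be the root of
$\Phi_i$, and put $A_i:=\bigcup_la^i_l$. Then
\begin{equation}\label{eqbox}
\dom\varepsilon_i=R_i\cup A_i\subseteq\eta_i\quad\text{and}\quad
[\varepsilon_i]\subseteq W_{\eta_i}.
\end{equation}
The sets $C$, $\{\gamma_\theta\}$ and $a^i_l$ are pairwise disjoint.
The ordinals $\delta_\theta$ increase strictly, and the interval
$[\delta_\theta,\delta_{\theta+1})$ contains $\gamma_\theta$ and every
countable ordinal in a set $a^i_l$ chosen in round $\theta$.

Define $b(\gamma_\theta):=\theta$ for $\theta<\nu$, and
$b(\alpha):=\varepsilon_i(\alpha)$ whenever
$\alpha\in A_i\cap\omega_1$ and $\varepsilon_i(\alpha)\neq*$; let $b$
be undefined elsewhere. By (T2), $b$ maps onto $\nu$ and
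\begin{equation}\label{eqblocks}
b^{-1}(\theta)\subseteq[\delta_\theta,\delta_{\theta+1})
\qquad(\theta<\nu).
\end{equation}
So $b$ is nondecreasing. By (T3), $b^{-1}(0)$ is the union of
$\{\gamma_0\}$ and of $j_i$-admissible sets $S_i\subseteq a^i_0$
$(i<\omega)$. In Case D the colors in $S_i$ are distinct, and they
exceed both $n=\chi(\gamma_0)$ and all colors in $S_{i'}$ for $i'<i$.
So in either case $b^{-1}(0)$ is $n$-admissible, and $b\in B$.

\underline{Step 3}. By Lemma~\ref{indep} there is $x\in X$ with
$b_x=b$ such that
\[
g_\xi(x)=\emptyset\quad(\xi\in C\cap\Lambda),\qquad
g_\xi(x)=\varepsilon_i(\xi)\quad(\xi\in A_i\cap\Lambda,\ i<\omega).
\]
Then $x\in X_n$. By (i) and (\ref{eqblocks}), $x$ satisfies (G1) and
(G2) for each club $E_\eta$ with $\eta\in J$. We prove the following
two statements together, by induction on $\xi<\lambda$.
\begin{itemize}
\item[(*)] If $\xi\in C$, then $x\notin U_\xi$.
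\item[(**)] If $i<\omega$ and $\xi\in\dom\varepsilon_i$, then $x$
satisfies $\varepsilon_i$ at $\xi$.
\end{itemize}
For $\xi\in C$, statement (**) follows from (*), because
$C\cap\dom\varepsilon_i=R_i$ and $\varepsilon_i$ is trivial on $R_i$.
For $\xi<\omega_1$ both statements hold by the definition of $b$ and
the disjointness noted in Step~2. Two cases remain.

Let $\xi\in C\cap\Lambda$, say $\xi=\eta_i$. By (\ref{eqbox}) and the
inductive hypothesis (**) we have $x\in[\varepsilon_i]$, so
$x\notin F_\xi$. For $\alpha<\nu$ we have
$f_\xi(\alpha)\subseteq C\cap\xi$, so the inductive hypothesis (*)
gives $x\in G(f_\xi,E_\xi)$. Thus $x\notin K_\xi$. Since
$g_\xi(x)=\emptyset$, Lemma~\ref{basic}(a) gives $x\notin U_\xi$.

Let $\xi\in A_i\cap\Lambda$. Then $\xi\notin C$, and
$\xi\notin\dom\varepsilon_{i'}$ for $i'\neq i$. By the inductive
hypothesis $x\in[\varepsilon_i|\xi]$. Since $\varepsilon_i$ is secure,
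either $\varepsilon_i(\xi)$ does not begin with $0$ or
$x\notin F_\xi$. By Lemma~\ref{basic}(d), $h_\xi(x)$ extends
$g_\xi(x)=\varepsilon_i(\xi)$.

The induction is complete. Taking $i$ with $\eta_i=\lambda$, we have
$x\in[\varepsilon_i]\subseteq W$ by (**), and $x\in G(f,E)$ by (*) and
(i).~$\square$

\begin{theorem}\label{closed}
For a closed set $F\subseteq X$ the following are equivalent.

{\rm (a)} $F$ is null;

{\rm (b)} for infinitely many $n$, the set $X_n\setminus F$ is not
null;

{\rm (c)} $X\setminus F$ is rich;

{\rm (d)} $F$ is contained in a clopen null set.
\end{theorem}

Proof. (a)$\Rightarrow$(b). By Lemma~\ref{amalg} no $X_n$ is null.

(b)$\Rightarrow$(c). The sets $X_n$ decrease, so no $X_j\setminus F$
is null. Apply Lemma~\ref{extract} to $\sO=\{X\setminus F\}$ for each
$j$.

(c)$\Rightarrow$(d). The open set $X\setminus F$ is the union of at
most $\cc$-many sets $[\varepsilon]$, and a sequence of fans
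witnessing (c) involves at most $\omega_1$-many indices. Since
$\cf\lambda>\cc$, for all sufficiently large $\eta<\lambda$ the set
$F$ is $\sT_\eta$-closed and $X\setminus F$ is rich below $\eta$.
Choose such $\eta$ with $M_\eta=F$. Then $F=F_\eta\subseteq Q_\eta$,
and $Q_\eta$ is clopen and null by Lemmas~\ref{basic}(b) and
\ref{null}(b).

(d)$\Rightarrow$(a) is clear.~$\square$

\begin{corollary}\label{discrete}
{\rm (a)} Of two disjoint closed sets, at least one is null.

{\rm (b)} If $\sH$ is a nonempty discrete family of closed sets, then
there is $H_0\in\sH$ such that $\bigcup(\sH\setminus\{H_0\})$ is null.
\end{corollary}

Proof. (a) Let $F$ and $F'$ be disjoint and closed. For each $n$ the
sets $X_n\setminus F$ and $X_n\setminus F'$ cover $X_n$, so they are
not both null. Hence $F$ or $F'$ satisfies Theorem~\ref{closed}(b).

(b) Since $|\sH|\leq\cc$, there is a one-to-one map $H\mapsto z_H$
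from $\sH$ into $\{0,1\}^\omega$. The union of any subfamily of $\sH$
is closed. So by (a), for each $m<\omega$ there is $z(m)\in\{0,1\}$
such that $\bigcup\{H\in\sH:z_H(m)\neq z(m)\}$ is null. Then
$\bigcup\{H\in\sH:z_H\neq z\}$ is null, and at most one $H$ satisfies
$z_H=z$.~$\square$

\section{The Expansion: Applications}

We begin with the properties common to the two spaces.

\begin{theorem}\label{common}
In Case {\rm D} and in Case {\rm P}, the space $(X,\sU)$ is

{\rm (a)} collectionwise normal;

{\rm (b)} para-Lindel\"of; and

{\rm (c)} not paracompact.
\end{theorem}

Proof. (a) Let $\sH$ be a nonempty discrete family of closed sets, and
take $H_0$ as in Corollary~\ref{discrete}(b). By Theorem~\ref{closed},
$\bigcup(\sH\setminus\{H_0\})$ lies in a clopen null set $Q$. The open
sets which meet at most one member of $\sH$ cover $X$, so by
Lemma~\ref{null}(f) there is a partition of $Q$ into clopen sets of
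that kind. Adjoining $X\setminus Q$, we obtain a clopen partition of
$X$ in which each cell meets at most one member of $\sH$. Assign to
$H\in\sH$ the union of the cells which meet it.

(b) Let $\sO$ be an open cover of $X$. By Lemmas~\ref{amalg} and
\ref{extract}, for each $j<\omega$ there is a $j$-fan $\Phi_j$ whose
sets $[\varepsilon_\sigma]$ refine $\sO$. Let $\sW$ be the family of
all these sets, for all $j$. Choose $\theta<\omega_1$ greater than
every level of every $\Phi_j$. We claim that
\begin{equation}\label{eqloc}
\text{each $V(\beta,\theta)$ meets only countably many members of
$\sW$.}
\end{equation}
It is enough to consider one fan $\Phi_j$, with levels
$\theta_0,\ldots,\theta_k$. Suppose that
$y\in V(\beta,\theta)\cap[\varepsilon_\sigma]$. For each $l\leq k$,
condition (T2) gives $\alpha\in a_{\sigma|(l+1)}$ with
\[
b_y(\alpha)=\theta_l<\theta=b_y(\beta).
\]
Since $b_y$ is nondecreasing, $\alpha<\beta$. Thus each set
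$a_{\sigma|(l+1)}$ meets the countable set $\beta$. By (F1), each node
has only countably many immediate successors $\tau$ for which $a_\tau$
meets $\beta$. The tree has finite height, so there are only countably
many such $\sigma$. This proves (\ref{eqloc}).

The set
\[
O:=\bigcup_{\beta<\omega_1}V(\beta,\theta)=\{x:\nu(x)>\theta\}
\]
is open. Its complement is null, since by (G1) it misses $G(f,E)$
whenever $\min E>\theta$. The open set $\bigcup\sW$ is rich, so its
complement also is null by Theorem~\ref{closed}. By the same theorem
the union of these two complements lies in a clopen null set $Q$. Let
$\sQ$ be a clopen partition of $Q$ which refines $\sO$, and put
\[
\sV:=\sQ\cup\{W\setminus Q:W\in\sW\}.
\]
Then $\sV$ is an open refinement of $\sO$. A point of $Q$ lies in a
cell of $\sQ$, and that cell meets no other member of $\sV$. A point
outside $Q$ has a neighborhood of the form
$V(\beta,\theta)\setminus Q$, which by (\ref{eqloc}) meets only
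countably many members of $\sV$. So $\sV$ is locally countable.

(c) In a paracompact Hausdorff space every open cover has a
$\sigma$-discrete open refinement \cite{engel}(5.1.12). Suppose that
$\{V(\alpha,0):\alpha<\omega_1\}$ has one. Taking closures, we cover
$X$ by countably many discrete families of closed null sets. Each of
these families has null union by Corollary~\ref{discrete}(b). So $X$
is null, contrary to Lemma~\ref{amalg}.~$\square$

We come now to the principal result, item (D) of the Abstract.

\begin{theorem}\label{main}
There is a zero-dimensional Hausdorff space of cardinality $\cc$ which
is

{\rm (a)} para-Lindel\"of and collectionwise normal;

{\rm (b)} screenable; and

{\rm (c)} not countably metacompact.\\
In particular, there is a para-Lindel\"of Dowker space.
\end{theorem}

Proof. Take $(X,\sU)$ in Case D. By Lemma~\ref{null}(d) and
Theorem~\ref{common}, only (b) and (c) need proof.

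(b) Let $\sO$ be an open cover. By Lemma~\ref{null}((c) and (f)), each
$V(\alpha,0)$ has a clopen partition $\sV_\alpha$ which refines $\sO$.
Distinct ordinals $\alpha,\alpha'$ of the same color satisfy
$V(\alpha,0)\cap V(\alpha',0)=\emptyset$, since each $b_x^{-1}(0)$ is
$0$-admissible. So for each $m<\omega$ the family
$\bigcup\{\sV_\alpha:\chi(\alpha)=m\}$ is pairwise disjoint, and these
families together cover $X$.

(c) The sets
$X\setminus X_n=\bigcup\{V(\alpha,0):\chi(\alpha)<n\}$ $(n<\omega)$
form an increasing open cover of $X$. Suppose it has a point-finite
open refinement $\sV$, and put
\[
H_n:=X\setminus\bigcup\{V\in\sV:V\cap X_n\neq\emptyset\}.
\]
The finitely many members of $\sV$ which contain a given point all
miss some one $X_n$, so $X=\bigcup_nH_n$. Each $H_n$ is closed, and
$X_j\setminus H_n=X_j$ for $j\geq n$. By Lemma~\ref{amalg} and
Theorem~\ref{closed}, each $H_n$ is null. Hence $X$ is null, contrary
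to Lemma~\ref{amalg}.~$\square$

The space of Theorem~\ref{main} fails to be paracompact already for
countable covers. Item (P) of the Abstract shows that collectionwise
normal para-Lindel\"of spaces can also fail to be paracompact for a
different reason, since perfectly normal spaces are countably
paracompact.

\begin{theorem}\label{perfect}
There is a zero-dimensional Hausdorff space of cardinality $\cc$ which
is para-Lindel\"of, collectionwise normal and perfectly normal, but
not paracompact.
\end{theorem}

Proof. Take $(X,\sU)$ in Case P, so that $X_n=X$ for all $n$. By
Theorem~\ref{common} it remains to show that each open set $W$ is an
$F_\sigma$. If $W$ is null, this is Lemma~\ref{null}(e). If not, then
$F:=X\setminus W$ satisfies Theorem~\ref{closed}(b), so it lies in a
clopen null set $Q$. Then $W$ is the union of the closed set
$X\setminus Q$ and the null set $W\cap Q$, and Lemma~\ref{null}(e)
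applies again.~$\square$

\begin{remarks}
{\rm
(a) The two examples cannot be merged. By a theorem of
Nagami~\cite{nagami}, a normal, screenable, countably paracompact
space is paracompact. So the space of Theorem~\ref{perfect} is not
screenable.

(b) Navy's points are increasing sequences of length $\omega$. Our
proof needs the lengths $\nu(x)$ to be unbounded in $\omega_1$. In
Case D an open cover is handled by infinitely many fans, one for each
$X_j$, and (\ref{eqloc}) requires a single level above all of theirs.
Variable length might in turn allow the levels used by a cover to grow
with the point. Conditions (G1) and (G3) prevent this: they allow us,
in Lemma~\ref{extract}, to press down on the levels below $\nu(x)$.
}
\end{remarks}

\section{Some Questions}

Theorem~\ref{closed} concerns sets closed in $X$. In Case D it does
not give the same control over the relatively closed subsets of
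$X\setminus X_n$, so we have not obtained hereditary properties like
those of Balogh's space~\cite{bal01}.

\begin{question}
{\rm
Is there a Dowker space which is hereditarily normal and hereditarily
para-Lindel\"of?
}
\end{question}

Our expansion adds $2^\cc$-many functions and makes no attempt to keep
the character small.

\begin{question}
{\rm
Is there a first countable para-Lindel\"of Dowker space? Is there a
Dowker space with a $\sigma$-locally countable base? (Compare Problems
B11 and B23 of \cite{pearl}.)
}
\end{question}

Finally, the independence in Lemma~\ref{indep} requires at least
$\cc$-many points.

\begin{question}
{\rm
Is there in ZFC a para-Lindel\"of Dowker space of cardinality
$\omega_1$?
}
\end{question}

\begin{thebibliography}{99}

\bibitem{bal98} Z. Balogh, {\it A normal screenable nonparacompact
space in ZFC}, Proc. Amer. Math. Soc. 126 (1998), 1835--1844.

\bibitem{bal01} Z. Balogh, {\it Dowker spaces and paracompactness
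questions}, Topology Appl. 114 (2001), 49--60.

\bibitem{CR} R. R. Carvalho and V. de Oliveira Rodrigues, {\it A
Dowker $P$-space of cardinality $\aleph_2$ in ZFC}, arXiv:2612.09821.

\bibitem{decaux} P. de Caux, {\it A collectionwise normal weakly
$\theta$-refinable Dowker space which is neither irreducible nor
realcompact}, Topology Proc. 1 (1976), 67--77.

\bibitem{CH} W. W. Comfort and W. Hu, {\it Tychonoff expansions with
prescribed resolvability properties}, Topology Appl. 157 (2010),
839--856.

\bibitem{engel} R. Engelking, {\it General Topology}, Heldermann
Verlag, Berlin, 1989.

\bibitem{EK} R. Engelking and M. Kar{\l}owicz, {\it Some theorems of
set theory and their topological consequences}, Fund. Math. 57 (1965),
275--285.

\bibitem{FR} W. G. Fleissner and G. M. Reed, {\it Paralindel\"of
spaces and spaces with a $\sigma$-locally countable base}, Topology
Proc. 2 (1977), 89--110.

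\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy,
{\it ${\mathcal D}$-forced spaces: a new approach to resolvability},
Topology Appl. 153 (2006), 1800--1824.

\bibitem{kojman} M. Kojman, {\it There are Rudin Dowker spaces on
every successor of a singular cardinal of countable cofinality},
arXiv:2612.00267.

\bibitem{nagami} K. Nagami, {\it Paracompactness and strong
screenability}, Nagoya Math. J. 8 (1955), 83--88.

\bibitem{navy} C. Navy, {\it Nonparacompactness in para-Lindel\"of
spaces}, Ph.D. thesis, University of Wisconsin, Madison, 1981.

\bibitem{nyikW} P. Nyikos, {\it A collectionwise normal, hereditarily
weakly $\theta$-refinable Dowker space}, manuscript,\\
{\tt people.math.sc.edu/nyikos/ZoliW.pdf}.

\bibitem{nyikA} P. Nyikos, {\it Some screenable anti-Dowker spaces},
manuscript,\\ {\tt people.math.sc.edu/nyikos/antiD.pdf}.

\bibitem{pearl} E. Pearl (ed.), {\it Problems from Topology
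Proceedings}, Topology Atlas, Toronto, 2003; arXiv:math/0312456.

\bibitem{rudin} M. E. Rudin, {\it A normal screenable non-paracompact
space}, Topology Appl. 15 (1983), 313--322.

\bibitem{watson} S. Watson, {\it Problems I wish I could solve}, in:
Open Problems in Topology (J. van Mill and G. M. Reed, eds.),
North-Holland, Amsterdam, 1990, 37--76.

\end{thebibliography}

\end{document}
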